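\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{ThA}{Theorem 5.1}
\newtheorem*{ThB}{Theorem 6.2}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Recognition of Hilbert space]{Strong $Z$-sets, discrete carriers and recognition of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert space, absolute retract, strong $Z$-set, discrete cells, discrete carriers}
\subjclass{Primary: 57N20; Secondary: 54C55, 55N20}

\begin{abstract}
We construct a Polish absolute retract which is not homeomorphic to $\ell_2$, although all of its $Z$-sets are strong, it has the discrete $n$-cells property for every $n$, and it has the discrete carriers property. Thus Toru\'nczyk's characterization of Hilbert space can be reduced neither to finite-dimensional nor to homological general position, even when all $Z$-sets are strong. In particular, the compactification hypothesis in Bowers' characterization theorems cannot be removed. A second example has discrete carriers in all generalized homology theories at once.
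\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two questions about a Polish $\operatorname{ANR}$-space $X$.

\begin{itemize}
\item[(A)] Suppose that $X$ has the discrete $n$-cells property for each $n$ and that all $Z$-sets in $X$ are strong. Is $X$ an $\ell_2$-manifold?
\item[(B)] Suppose that $X$ has the discrete $2$-cells property and that its homology classes can be given discrete carriers. Is $X$ an $\ell_2$-manifold?
\end{itemize}

Definitions are recalled in Section \ref{S:pre}. Both questions are suggested by the locally compact theory, where a model space can be recognized one dimension at a time. The Hilbert cube $Q$ is the only compact absolute retract with the disjoint $n$-cells property for each $n$. Chigogidze \cite{Ch} showed that the same properties single out $[0,1)\times Q$ among proper absolute extensors of countable weight, and that for $[0,1)\times I^{\tau}$, $\tau>\omega$, a condition on points suffices. Daverman and Walsh \cite{DW} proved that, in the characterization of $Q$-manifolds, cells of dimension greater than two may be replaced by homology classes.

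Toru\'nczyk's characterization of $\ell_2$-manifolds \cite{T3}, on the other hand, involves cells of all dimensions simultaneously. Bestvina, Bowers, Mogilski and Walsh \cite{BBMW} discovered that the discrete $n$-cells properties do not suffice. Their example is distinguished from $\ell_2$ by a $Z$-set which is not strong. Bowers proved that the difficulty disappears if $X$ is the complement of a $\sigma Z$-set in a locally compact $\operatorname{ANR}$. For such spaces all $Z$-sets are strong, and both (A) and (B) have positive answers \cite{B1,B2}. Question (A) asks whether $Z$-sets that are not strong are the only obstruction in general. Question (B) asks for the full analogue of the Daverman--Walsh theorem. To our knowledge neither has been settled. The later homological characterizations of Karassev and Valov \cite{KV} either keep Bowers' hypothesis or impose a condition on maps of Hilbert cubes.

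One space answers both questions in the negative.

\begin{ThA}
There exists a Polish absolute retract $X$ such that:
\begin{itemize}
\item[(i)] $X$ has the discrete $n$-cells property for each $n$;
\item[(ii)] $X$ has the discrete carriers property, for any coefficient group;
\item[(iii)] every $Z$-set in $X$ is a strong $Z$-set;
\item[(iv)] $X\times K$ is not an $\ell_2$-manifold for any nonempty locally compact space $K$. In particular, $X$ is not homeomorphic to $\ell_2$.
\end{itemize}
\end{ThA}

The construction uses three known ideas. The first is the cone-like singularity of \cite{BBMW}. The second is the use of iterated Adams maps \cite{Ad} to hide homotopy from homology, as in the examples of Kahn and Taylor \cite{Ka,Ta}. The third is the fake Hilbert space of Anderson, Curtis and van Mill \cite{ACM}, together with their application of Sierpi\'nski's theorem. We spread a singularity built from Adams maps along a variant $Y$ of their space. This alone would produce a large $Z$-set which is not strong. We therefore attach a null sequence of collars along copies of $\ell_2$ in $Y$. The collars preserve general position, but they force every $Z$-set to meet $Y$ in a set so small that it can be avoided uniformly.

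One might hope to save (B) by using a finer homology theory. Theorem \ref{T:main} has analogues for $K$-theory and complex bordism (Proposition \ref{P:ring}). If (iii) is not required, then all theories fail for one and the same space.

\begin{ThB}
There exists a Polish absolute retract, not homeomorphic to $\ell_2$, which has the discrete $n$-cells property for each $n$ and the discrete carriers property for every homology theory represented by a spectrum.
\end{ThB}

Our results do not settle the remaining question in the locally compact case, namely whether an $\operatorname{ANR}$ with the disjoint disks property and trivial local homology groups is a $Q$-manifold.

Section \ref{S:pre} collects definitions and quoted results. The space $X$ is built in Section \ref{S:con}. Properties (i)--(iii) are established in Section \ref{S:gp}, and property (iv) in Section \ref{S:main}. Section \ref{S:other} deals with generalized homology.

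\section{Preliminaries}\label{S:pre}

Spaces are separable and metrizable, maps are continuous, and covers are open. A $\mathcal U$-homotopy is one each of whose tracks lies in a member of $\mathcal U$. An indexed family of sets is \emph{discrete at a point} if some neighborhood of that point meets at most one of the sets. It is \emph{discrete} if this holds at every point. Homology is singular, and $SL$ denotes the suspension of $L$.

A closed set $A$ in an $\operatorname{ANR}$-space $X$ is a \emph{$Z$-set} if for every cover $\mathcal U$ there is a map $f\colon X\to X$, $\mathcal U$-close to the identity, with $f(X)\cap A=\emptyset$. It is a \emph{strong $Z$-set} if one can achieve $\cl f(X)\cap A=\emptyset$.

\begin{defin}
A space $X$ has the \emph{discrete $n$-cells property} if for every cover $\mathcal U$ and all maps $f_i\colon I^n\to X$, $i\in\mathbb N$, there are maps $g_i$, $\mathcal U$-close to $f_i$, whose images form a discrete family.
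\end{defin}

A \emph{carrier} of $z\in H_q(U,V)$ is a compact pair $(C,C')\subset(U,V)$ such that $z$ comes from $H_q(C,C')$. For open pairs in an $\operatorname{ANR}$ it is also a carrier in the sense of \v Cech homology.

\begin{defin}[\cite{B2}]
A space $X$ has the \emph{discrete carriers property} if the following holds. Let $\mathcal U$ be a cover, let $V_i\subset U_i$ be open sets, and let $z_i\in H_{q(i)}(U_i,V_i)$, $i\in\mathbb N$. Then the images of the $z_i$ in $H_{q(i)}(\st(U_i,\mathcal U),\st(V_i,\mathcal U))$ have carriers $(C_i,C_i')$ such that $\{C_i\}$ is discrete. No bound is imposed on the degrees $q(i)$.
\end{defin}

We use the following standard facts.

\begin{itemize}
\item[(F1)] Given a cover $\mathcal U$ of an $\operatorname{ANR}$, sufficiently close maps into it are $\mathcal U$-homotopic, and its identity map is $\mathcal U$-close to a map which factors through a locally compact polyhedron \cite{Sa}.
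\item[(F2)] If $S$ is a strong deformation retract of $X$, and $S$ and $X\setminus S$ are $\operatorname{ANR}$s, then so is $X$ \cite{KL}.
\item[(F3)] The space $\mathbb R^\omega$ and the closed unit ball of $\ell_2$ are homeomorphic to $\ell_2$. The product of a Polish $\operatorname{ANR}$ and $\ell_2$ is an $\ell_2$-manifold \cite{T1}. In an $\ell_2$-manifold all $Z$-sets are strong, and any map of a Polish space into it can be approximated, with respect to any cover, by closed embeddings \cite{T3,BBMW}.
\item[(F4)] For a closed set $A$ in an $\operatorname{ANR}$, each of the following conditions is equivalent to being a $Z$-set: maps of finite-dimensional cubes can be approximated by maps missing $A$; the inclusion $U\setminus A\to U$ is a weak equivalence for all open $U$; it is a weak equivalence for a basis of neighborhoods $U$ of each point of $A$. If $B$ is a countable union of $Z$-sets in a Polish $\operatorname{ANR}$-space $X$, then there is a homotopy $h_t$ of $X$ with $h_0=\operatorname{id}$ and $h_t(X)\cap B=\emptyset$ for $t>0$, and $X\setminus B$ is an $\operatorname{ANR}$ \cite{T2}.
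\end{itemize}

Factor the identity of $\ell_2$ approximately through a locally compact polyhedron $P$, and approximate the resulting map $P\times\mathbb N\to\ell_2$ by a closed embedding. This gives one more fact.

\begin{itemize}
\item[(F5)] For every cover $\mathcal U$ of $\ell_2$ there are maps $\theta^i\colon\ell_2\to\ell_2$, $i\in\mathbb N$, $\mathcal U$-homotopic to the identity, such that the sets $\cl\theta^i(\ell_2)$ are locally compact and form a discrete family.
\end{itemize}

\begin{lem}\label{L:sing}
Let $S$ be a nonempty closed subset of a Polish $\operatorname{ANR}$-space $X$ such that $X\setminus S$ is an $\ell_2$-manifold.
\begin{itemize}
\item[(i)] For every cover $\mathcal U$ there are maps $\iota_i\colon X\to X$, $\mathcal U$-homotopic to the identity, such that $\{\iota_i(F_i)\}$ is discrete whenever $\{F_i\}$ is discrete at each point of $S$.
\item[(ii)] If $A$ is a $Z$-set in $X$ and $A\cap S$ is a strong $Z$-set in $X$, then $A$ is a strong $Z$-set.
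\end{itemize}
\end{lem}

\begin{proof}
Let $d$ be a metric on $X$. A self-map $\iota$ of $X\setminus S$ sufficiently close to the identity satisfies $d(\iota(x),x)\le d(x,S)/2$. It then extends by the identity over $S$, and
\begin{equation}\label{E:tame}
d(x,a)\le 2d(\iota(x),a)\qquad\text{for } x\in X,\ a\in S .
\end{equation}

(i). Obtain such maps $\iota_i$ from a closed embedding approximating the projection $(X\setminus S)\times\mathbb N\to X\setminus S$. Discreteness at points outside $S$ is clear. At points of $S$ it follows from \eqref{E:tame}.

(ii). Take $f$ close to the identity with $\cl f(X)\cap A\cap S=\emptyset$. By (F3), choose $\iota$ so that $\cl\iota(X\setminus S)$ misses $A\setminus S$. By \eqref{E:tame}, $\cl\iota f(X)$ misses $A\cap S$ as well.
\end{proof}

\section{Construction of the Space}\label{S:con}

\subsection{The fiber}\label{SS:fiber}

By \cite[Theorem 1.7]{Ad}, there are a simply connected mod $3$ Moore space $M$, an even number $d>0$, and a map $\alpha\colon S^dM\to M$ inducing an isomorphism in complex $K$-theory. Here $\widetilde K^*(M)\ne0$. For dimensional reasons $\alpha$ is zero on reduced integral homology. For each $i\ge0$, suspensions of $\alpha$ give a chain
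\begin{equation}\label{E:chain}
A^i_0\longrightarrow A^i_1\longrightarrow\cdots\longrightarrow A^i_i,\qquad A^i_j=S^{d(2i-j)}M,
\end{equation}
of $i$-connected compact polyhedra.

For $j\le i$ let $T^i_j$ be a polyhedral mapping telescope of $A^i_0\to\cdots\to A^i_j$, with $T^i_0\subset\cdots\subset T^i_i$. For $j>i$ let $T^i_j$ be $T^i_i$ with a cone attached along $A^i_i$; this space is contractible. Form $L_j$ from the ray $[0,\infty)$ by attaching, for each $i$, the space $T^i_j$ to the point $i$ at a base point of $A^i_0$. Then $L_0\subset L_1\subset\cdots$ are closed subpolyhedra of a locally compact polyhedron $L$, and $L_j\simeq\bigvee_{i\ge j}A^i_j$. Consequently:
\begin{itemize}
\item[(L1)] $L_j$ is $j$-connected;
\item[(L2)] $L_j\to L_{j+1}$ is zero on reduced integral homology;
\item[(L3)] the restriction $\widetilde K^*(L_j)\to\widetilde K^*(A^j_0)$ is nonzero.
\end{itemize}
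For noncompact spaces $K^*$ means representable $K$-theory.

Embed $L$ as a closed subset of the unit sphere of $\ell_2$ and put
\begin{align*}
\Gamma&=\bigcup_{j\ge0}\{tx\colon x\in L_j,\ 0\le t\le2^{-j}\},\\
E&=\{(x,s,v)\in\Gamma\times[-1,1]\times\ell_2\colon \|v\|\le\max(\|x\|,|s|)\}.
\end{align*}
We use the maximum norm on $\ell_2\times\mathbb R\times\ell_2$. Both $\Gamma$ and $E$ are closed and star-shaped with respect to $0$. For $0<a<1$ and $a<b\le\infty$ write
\[
E(a,b)=\{e\in E\colon a<\|e\|<b\},\qquad j(a)=\max\{j\colon 2^{-j}>a\}.
\]

\begin{lem}\label{L:fiber}
The space $E$ is a Polish absolute retract and $E\setminus\{0\}$ is an $\ell_2$-manifold. Moreover:
\begin{itemize}
\item[(i)] $E(a,b)$ is $j(a)$-connected.
\item[(ii)] The inclusion $(E,E(a,\infty))\to(E,E(a/4,\infty))$ induces a null-homotopic map of singular chain complexes.
\item[(iii)] For each $j$ there is a compact polyhedral pair $(P_j,P_j')$ in $E$, with $\|e\|=1$ on $P'_j$, such that
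$K^*(E,E(2^{-j-1},\infty))\to K^*(P_j,P_j')$ is nonzero.
\end{itemize}
\end{lem}

\begin{proof}
The space $\Gamma\setminus\{0\}$ is a locally compact polyhedron, so $\Gamma$ is an absolute retract by (F2). Next, $E\setminus\{0\}$ is homeomorphic to the product of $(\Gamma\times[-1,1])\setminus\{0\}$ and the unit ball of $\ell_2$. Thus (F3) and (F2) give the first assertion.

A radial deformation shows that $\{x\in\Gamma\colon a<\|x\|<b\}\simeq L_{j(a)}$. Cover $E(a,b)$ by the two open sets on which $\|x\|>a$ and $|s|>a$. These sets and their intersection have the homotopy types of $L_{j(a)}$, $S^0$ and $L_{j(a)}\times S^0$, and the inclusions correspond to the projections. Hence $E(a,b)\simeq SL_{j(a)}$, compatibly with inclusions. Now (i) follows from (L1).

Since $E$ is contractible and $j(a/2)=j(a)+1$, property (L2) shows that halving $a$ induces zero on $H_*(E,E(a,\infty);\mathbb Z)$. A composition of two chain maps between complexes of free abelian groups, each zero on homology, is null-homotopic. This proves (ii).

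For (iii) let $P_j=\{tx\colon x\in A^j_0,\ 0\le t\le1\}\times[-1,1]\times\{0\}$, and let $P_j'$ consist of its points of norm $1$. The inclusion $P_j'\to E(2^{-j-1},\infty)$ corresponds to the suspension of $A^j_0\to L_j$. As $P_j$ and $E$ are contractible, (L3) applies.
\end{proof}

\subsection{The base}

In $Q=[-1,1]^{\mathbb N}$ consider, as in \cite{ACM}, the Hilbert cubes
\[
W_n=\{x\in Q\colon x_n=1,\ |x_i|\le1-2^{-n}\text{ for } i\ne n\},\qquad n\ge1 .
\]
They are pairwise disjoint $Z$-sets, and the coordinatewise retractions $Q\to W_n$ converge uniformly to the identity. Let $Y_n$ be the pseudo-interior of $W_n$, defined by making all the inequalities strict. Put
\[
Y=Q\setminus\bigcup_n(W_n\setminus Y_n).
\]
By (F4), $Y$ is a Polish absolute retract. The sets $Y_n=Y\cap W_n$ are pairwise disjoint closed copies of $\ell_2$ in $Y$.

\begin{lem}\label{L:base}
Let $\mathcal O$ be a cover of $Y$ and let $\{D_n\}$ be a discrete family of closed subsets of $Y$ with $D_n\subset Y_n$. Then there are an open neighborhood $G$ of $\bigcup_nD_n$ and $\mathcal O$-homotopies $g^i_t\colon Y\to Y$, $i\in\mathbb N$, such that:
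\begin{itemize}
\item[(a)] $g^i_0=\operatorname{id}$ and $g^i_t(D_n)\subset Y_n$ for all $i$, $n$, $t$;
\item[(b)] the sets $\cl g^i_1(G)$ are locally compact and form a discrete family.
\end{itemize}
\end{lem}

\begin{proof}
Choose a discrete family of open sets $H_n\supset D_n$. Refining $\mathcal O$, assume that $\st(\st(D_n,\mathcal O),\mathcal O)\subset H_n$ for all $n$. Let $\mathcal O'$ be a star refinement of $\mathcal O$.

Fix $n$. Since $Y$ and $Y_n$ are absolute retracts, there is a strong deformation retraction $k_t$ of $Y$ onto $Y_n$. It is an $\mathcal O'$-homotopy on some open neighborhood $H_n'\subset\st(D_n,\mathcal O)$ of $D_n$. Follow it by the $i$-th $\mathcal O'$-homotopy of $Y_n$ given by (F5). The result is an $\mathcal O$-homotopy of $H_n'$, with values in $H_n$, which keeps $D_n$ inside $Y_n$.

Take $\lambda_n\colon Y\to[0,1]$, supported in $H_n'$ and equal to $1$ on an open neighborhood $G_n$ of $D_n$. Stop the track of $y$ at time $\lambda_n(y)$. Doing this for all $n$ defines $g^i_t$. The sets $\cl g^i_1(G_n)$ are locally compact, lie in $\cl H_n$, and are discrete in $i$ for each fixed $n$. Thus $G=\bigcup_nG_n$ is as required.
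\end{proof}

\subsection{The total space}

Let $\widehat E$ be the union of $E$ and a segment $J=[0,1]$, joined at their points $0$. Put $\|u\|=u$ for $u\in J$. Define
\[
X=(Y\times E)\cup\bigcup_{n\ge1}\bigl(Y_n\times[0,1/n]\bigr)\subset Y\times\widehat E,\qquad \Sigma=Y\times\{0\}.
\]
We call the sets $Y_n\times[0,1/n]\subset Y\times J$ the \emph{collars}.

\begin{lem}\label{L:total}
The space $X$ is closed in $Y\times\widehat E$, it is a Polish absolute retract, and $X\setminus\Sigma$ is an $\ell_2$-manifold.
\end{lem}

\begin{proof}
Only finitely many collars reach a given positive height. Hence $X$ is closed, and $X\setminus\Sigma$ is the topological sum of $Y\times(E\setminus\{0\})$ and the spaces $Y_n\times(0,1/n]$. These are $\ell_2$-manifolds by (F3). Scaling the second coordinate gives a strong deformation retraction of $X$ onto the absolute retract $\Sigma$. Apply (F2).
\end{proof}

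\section{General Position Properties}\label{S:gp}

\subsection{A set with discrete approximations}\label{SS:setup}

Let $\mathcal V$ be a cover of $X$. By paracompactness there are a map $\tau\colon Y\to(0,1/4]$ and a cover $\mathcal O$ of $Y$ such that, for each $O\in\mathcal O$:
\begin{itemize}
\item[(1)] $\tau(y)<2\tau(y')$ for all $y,y'\in O$;
\item[(2)] $\{(y,w)\in X\colon y\in O,\ \|w\|<4\tau(y)\}$ lies in a member of $\mathcal V$.
\end{itemize}
We may take $\tau$ below any prescribed positive constant.

The sets $D_n=\{y\in Y_n\colon\tau(y)\le1/n\}$ are closed, pairwise disjoint and locally finite, so they form a discrete family. Put
\[
D=\bigcup_nD_n,\qquad X_D=(Y\times E)\cup\bigcup_n\bigl(D_n\times[0,1/n]\bigr).
\]
Define $\rho\colon X\to X_D$ to be the identity on $Y\times E$, and on the collars put
\[
\rho(y,u)=\bigl(y,\ \min\{u,\max\{0,2u-2\tau(y)\}\}\bigr).
\]
By (2), $\rho$ is $\mathcal V$-homotopic to the identity in $X$.

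Take $G$ and $g^i_t$ from Lemma \ref{L:base}. Choose a map $\mu\colon X_D\to[0,1]$ equal to $1$ where $\|w\|\le\tau(y)$ and to $0$ where $\|w\|\ge2\tau(y)$. Define
\[
\Psi_i(y,w)=\bigl(g^i_{\mu(y,w)}(y),w\bigr).
\]
By Lemma \ref{L:base}(a), $\Psi_i$ maps $X_D$ into $X$. By (1) and (2), it is $\mathcal V$-homotopic to the inclusion. Finally, let
\[
F=\{(y,w)\in X_D\colon y\in G\text{ or }\|w\|>\tau(y)/512\}.
\]

\begin{lem}\label{L:disc}
There are maps $\Phi_i\colon F\to X$, $i\in\mathbb N$, $\st\mathcal V$-homotopic to the inclusion, whose images form a discrete family.
\end{lem}

\begin{proof}
Let $(y,w)\in F$, and suppose that $(y',w)=\Psi_i(y,w)$ lies in the neighborhood of $\Sigma$ given by $\|w\|<\tau(y')/1024$. By (1), $\|w\|<\tau(y)/512$. Hence $y\in G$, $\mu(y,w)=1$ and $y'\in g^i_1(G)$. By Lemma \ref{L:base}(b), the family $\{\Psi_i(F)\}$ is therefore discrete at each point of $\Sigma$. Put $\Phi_i=\iota_i\Psi_i$, with $\iota_i$ from Lemma \ref{L:sing}(i).
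\end{proof}

It remains to move cells and cycles into $F$.

\subsection{Cells and carriers}

\begin{pro}\label{P:cells}
The space $X$ has the discrete $k$-cells property for each $k$.
\end{pro}

\begin{proof}
Let $\mathcal V$ be arbitrary, and make the above choices with $\tau\le2^{-k-1}$. In view of the map $\rho$ and Lemma \ref{L:disc}, it suffices to show that every map $f=(y,w)\colon I^k\to X_D$ is $\mathcal V$-close to a map into $F$.

Let $e\colon I^k\to E$ be $w$ followed by the collapse of $J$ to $0$, and let $t=\tau\circ y$. Triangulate $I^k$ so finely that on each simplex $\max t<2\min t$ and the oscillation of $\|e\|/t$ is less than $1/4$. Let $P$ be the subcomplex of simplices on which $\|e\|>t/2$ everywhere. On every other simplex we have $\|e\|<t$.

The sets $E_\sigma=E(\frac12\min_\sigma t,\max_\sigma t)$ increase with the simplex $\sigma$ and are $k$-connected by Lemma \ref{L:fiber}(i). If $\sigma\not\subset P$, then $e(\sigma\cap P)\subset E_\sigma$. By induction on skeleta, $e|P$ extends to a map $e_1\colon I^k\to E$ with $e_1(\sigma)\subset E_\sigma$ for all $\sigma\not\subset P$. Thus $\|e_1\|>t/4$ everywhere. Balls about $0$ in $E$ are contractible. So a second induction gives a homotopy $e_s$ from $e$ to $e_1$, stationary on $P$, with $\|e_s\|<\max_\sigma t$ on each $\sigma\not\subset P$.

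Choose $\lambda\colon Y\to[0,1]$ equal to $0$ on $D$ and to $1$ outside $G$. Put
\[
f'(p)=\begin{cases}
\bigl(y(p),e_{\lambda(y(p))}(p)\bigr),&\text{if } w(p)\in E,\\
f(p),&\text{if } y(p)\in D .
\end{cases}
\]
These formulas are defined on two closed sets covering $I^k$ and agree on their intersection. The map $f'$ takes values in $F$, and it is $\mathcal V$-close to $f$ by (2).
\end{proof}

Fix a coefficient group. For open sets $O'\subset O\subset Y$ and $0<c\le1/2$ let
\[
\mathcal H_c(O,O')=H_*\bigl(O\times E,\ (O'\times E)\cup\{(y,e)\in O\times E\colon\|e\|>c\tau(y)\}\bigr).
\]

\begin{lem}\label{L:ghost}
The homomorphism $\mathcal H_c(O,O')\to\mathcal H_{c/256}(O,O')$ is zero.
\end{lem}

\begin{proof}
Let $Y^{(m)}=\{y\colon 2^{-m-1}<\tau(y)<2^{-m+1}\}$. Suppose first that $O\subset Y^{(m)}$, and put $a=2^{-m-1}c$. The homomorphism $\mathcal H_c(O,O')\to\mathcal H_{c/16}(O,O')$ factors through the one induced by
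\[
(O,O')\times(E,E(a,\infty))\to(O,O')\times(E,E(a/4,\infty)).
\]
The latter is zero by Lemma \ref{L:fiber}(ii) and the Eilenberg--Zilber theorem. The sets $Y^{(m)}$ with $m$ of a given parity are disjoint, so the same conclusion holds when $O$ lies in their union.

In general write $O=O_0\cup O_1$, where $O_0$ and $O_1$ are the intersections of $O$ with these two unions. The sequence of a triple and excision give an exact sequence, natural in $c$,
\[
\mathcal H_c(O_0,O_0\cap O')\to\mathcal H_c(O,O')\to\mathcal H_c(O_1,O_1\cap(O'\cup O_0)).
\]
Dividing $c$ by $16$ induces zero on both outer terms. Doing so twice therefore induces zero on the middle term.
\end{proof}

\begin{pro}\label{P:carriers}
The space $X$ has the discrete carriers property.
\end{pro}

\begin{proof}
Make the choices of Subsection \ref{SS:setup} for a cover $\mathcal V$. Let $z\in H_q(U,V)$, where $V\subset U$ are open in $X$. The map $\rho$ takes $z$ to a class of the open pair
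\[
(U',V')=(\st(U,\mathcal V)\cap X_D,\ \st(V,\mathcal V)\cap X_D)
\]
of $X_D$. The set $T=\{(y,e)\in(Y\setminus D)\times E\colon\|e\|<\tau(y)\}$ is open in $X_D$. Let $O_U$ and $O_V$ be the projections of $U'\cap T$ and $V'\cap T$ to $Y$; they are open. Obtain $U''$ and $V''$ from $U'$ and $V'$ by adding all points of $T$ over $O_U$ and $O_V$, respectively. By (2), $U''\subset\st(U',\mathcal V)$ and $V''\subset\st(V',\mathcal V)$.

For $c\le1/2$ the set $N_c=\{(y,e)\in(Y\setminus G)\times E\colon\|e\|\le c\tau(y)\}$ is closed in $X_D$ and contained in $T$. Two excisions give isomorphisms, natural in $c$,
\[
H_*\bigl(U'',V''\cup(U''\setminus N_c)\bigr)\cong\mathcal H_c\bigl(O_U,O_V\cup(O_U\cap G)\bigr).
\]
Note that $X_D\setminus N_{1/512}=F$. By Lemma \ref{L:ghost} with $c=1/2$, the image of $\rho_*z$ in $H_q(U'',V''\cup(U''\cap F))$ vanishes. By exactness and excision, its image in $H_q(U'',V'')$ comes from $H_q(U''\cap F,V''\cap F)$. Thus this image has a carrier in $F$.

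The set $F$ depends neither on $z$ nor on $q$. Given a sequence of classes, apply the map $\Phi_i$ of Lemma \ref{L:disc} to the carrier just found for the $i$-th class. The resulting carriers form a discrete family. All homotopies and homologies used take place within the fourfold iterated $\mathcal V$-stars of the original pairs. Since $\mathcal V$ is arbitrary, the proposition follows.
\end{proof}

\subsection{$Z$-sets}

The next lemma is the reason for attaching the collars.

\begin{lem}\label{L:trace}
Let $B\subset Y$ be closed, and suppose that $A=B\times\{0\}$ is a $Z$-set in $X$. Then $(\cl_QB)\times\{0\}$ is a $Z$-set in $Q\times[-1,1]$.
\end{lem}

\begin{proof}
Fix $n$ and a contractible open subset $O$ of $Y_n$. Write $O=\widetilde O\cap Y_n$ with $\widetilde O$ open in $Y$, and put
\[
U=X\cap(\widetilde O\times\widehat E),\quad U_1=O\times[0,1/n],\quad U_2=U\setminus(O\times(0,1/n]).
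\]
The intersection $U_1\cap U_2=O\times\{0\}$ is collared in $U_1$, and $(O\setminus B)\times\{0\}$ is collared in $U_1\setminus A$. Hence there is a Mayer--Vietoris sequence in integral homology
\[
H_{q+1}(U,U\setminus A)\to H_q(O,O\setminus B)\to H_q(U_1,U_1\setminus A)\oplus H_q(U_2,U_2\setminus A).
\]
The first group vanishes by (F4). The second arrow is zero, because $O\times\{0\}$ can be pushed instantly off $\Sigma$, both in $U_1$ along the collar and in $U_2$ along a segment of $E$. Therefore $O\setminus B$ is acyclic, and in particular nonempty and path connected.

For $0<\delta<1$ the space $(O\times(-\delta,\delta))\setminus(B\times\{0\})$ is the union of two contractible open sets whose intersection is $(O\setminus B)\times(-\delta,\delta)$. It is thus simply connected and acyclic, hence weakly contractible. By (F4), $(B\cap Y_n)\times\{0\}$ is a $Z$-set in $Y_n\times[-1,1]$.

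Now a map of a cube into $Q\times[-1,1]$ can be approximated by a map into $W_n\times[-1,1]$ for large $n$, then by a map into $Y_n\times[-1,1]$, and then by one into the same set which misses $B\times\{0\}$. Since $Y_n\cap\cl_QB=Y_n\cap B$, we are done.
\end{proof}

\begin{pro}\label{P:strong}
Every $Z$-set in $X$ is a strong $Z$-set.
\end{pro}

\begin{proof}
By Lemma \ref{L:sing}(ii), it suffices to consider a $Z$-set $A=B\times\{0\}\subset\Sigma$. By Lemma \ref{L:trace} and (F4), there is a homotopy $\kappa_t$ of $Q\times[-1,1]$ such that $\kappa_0=\operatorname{id}$ and, for $t>0$, the image of $\kappa_t$ lies in $(Y\times[-1,1])\setminus(B\times\{0\})$. Define a homotopy of $Y\times E$ by
\[
h_t(y,x,s,v)=(y',x,s',v'),\qquad (y',s')=\kappa_t(y,s),
\]
where $v'$ is the point nearest to $v$ in the ball of radius $\max(\|x\|,|s'|)$ about $0$. Observe that $\|v'-v\|\le|s'-s|$. Give $Y$ a metric induced from $Q$. Compactness of $Q\times[-1,1]$ implies:
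\begin{itemize}
\item[(a)] $h_t\to h_0=\operatorname{id}$ uniformly as $t\to0$;
\item[(b)] for each $t_0>0$, the closure of $\bigcup_{t\ge t_0}h_t(Y\times E)$ misses $A$.
\end{itemize}

Let $\mathcal V$ be a cover of $X$ and make the choices of Subsection \ref{SS:setup}. The map $\Psi_1\rho$ is $\st\mathcal V$-close to the identity. Its image lies in $(Y\times E)\cup\Lambda\cup R$, where
\begin{align*}
\Lambda&=X\cap\bigl((\cl g^1_1(G))\times J\bigr),\\
R&=\{(y,u)\in X\cap(Y\times J)\colon u\ge\tau(y)/2\}.
\end{align*}
The set $R$ is closed and misses $\Sigma$. The set $\Lambda$ is closed and locally compact. Consequently every map $\Lambda\to X$ sufficiently close to the inclusion is proper and has closed image. (Use a star refinement of a cover by sets whose closures meet $\Lambda$ in compacta.)

For a map $\varepsilon\colon Y\times E\to(0,1]$ with $\varepsilon_y=\varepsilon(y,0)<\tau(y)/4$, define $f\colon X\to X$ by $f(p)=h_{\varepsilon(p)}(p)$ on $Y\times E$, and on the collars by
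\[
f(y,u)=\begin{cases}
h_{\varepsilon_y-u}(y,0),& u\le\varepsilon_y,\\
(y,2u-2\varepsilon_y),&\varepsilon_y\le u\le2\varepsilon_y,\\
(y,u),& u\ge2\varepsilon_y .
\end{cases}
\]
By the choice of $\varepsilon$, the map $f$ can be made as close to the identity as we wish. It fixes $R$ pointwise.

We claim that $\cl f(Y\times E)$ misses $A$. Suppose that $p_m\in Y\times E$ and $f(p_m)\to a\in A$. By (b), $\varepsilon(p_m)\to0$. By (a), $p_m\to a$. Hence $\varepsilon(a)=0$, which is impossible.

Finally, take a map $f'\colon X\to X\setminus A$ close to the identity. If it is close enough, the closure of $f'f((Y\times E)\cup R)$ still misses $A$. If both $f$ and $f'$ are close enough, then $f'f(\Lambda)$ is closed, and it misses $A$ too. Thus the closure of the image of $f'f\Psi_1\rho$ misses $A$. Since $\mathcal V$ is arbitrary, $A$ is a strong $Z$-set.
\end{proof}

\section{Failure of Discrete Approximation}\label{S:main}

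\begin{thm}\label{T:main}
There exists a Polish absolute retract $X$ such that:
\begin{itemize}
\item[(i)] $X$ has the discrete $n$-cells property for each $n$;
\item[(ii)] $X$ has the discrete carriers property, for any coefficient group;
\item[(iii)] every $Z$-set in $X$ is a strong $Z$-set;
\item[(iv)] $X\times K$ is not an $\ell_2$-manifold for any nonempty locally compact space $K$. In particular, $X$ is not homeomorphic to $\ell_2$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{L:total} and Propositions \ref{P:cells}, \ref{P:carriers} and \ref{P:strong}, only (iv) remains. Suppose that $X\times K$ is an $\ell_2$-manifold.

Use the metric $d(x,y)=\sum_n2^{-n}|x_n-y_n|$ on $Q$. Fix $b\in W_1\setminus Y_1$ and $k_0\in K$. Then $d(0,b)\le1$, $d(0,W_1)=1/2$, and $(1-t)b\in Y$ for $0<t\le1$. With $P_j$ from Lemma \ref{L:fiber}(iii), define for $j\ge2$
\[
T_j=[1/j,1]\times P_j,\qquad f_j\colon T_j\to X\times K,\qquad f_j(t,p)=((1-t)b,p,k_0).
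\]

The space $X\times K$ has natural maps to $Y$, to $K$, and, by collapsing $J$, to $E$. Choose:
\begin{itemize}
\item a cover of $Y$ by sets $O$ with $\operatorname{diam}O<d(O,b)/3$;
\item a cover of $K$ in which the star of $k_0$ has compact closure;
\item a cover of $E$ such that close maps are joined by a homotopy with tracks of diameter less than $1/2$.
\end{itemize}
By (F3), there are maps $g_j\colon T_j\to X\times K$ whose images form a discrete family and which are close to $f_j$ with respect to all three covers. Let $y_j$ and $e_j$ be the components of $g_j$ in $Y$ and $E$, and put
\[
Z_j=\{x\in T_j\colon\|e_j(x)\|\le2^{-j-1}\}.
\]

\emph{Claim. The set $Z_j$ contains a continuum which meets both $\{1/j\}\times P_j$ and $\{1\}\times P_j$.}

Put $T_j'=[1/j,1]\times P_j'$. As a map of pairs $(T_j,T_j')\to(E,E(2^{-j-1},\infty))$, the map $e_j$ is homotopic to the projection onto $P_j$. By Lemma \ref{L:fiber}(iii), there is a class $\xi\in K^*(T_j,T_j\setminus Z_j)$ with nonzero image $\bar\xi\in K^*(T_j,T_j')$.

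If the claim fails, then $Z_j$ is the union of disjoint compacta $Z^0$ and $Z^1$, where $Z^0$ misses $\{1\}\times P_j$ and $Z^1$ misses $\{1/j\}\times P_j$. By the Mayer--Vietoris sequence, $\xi=\xi^0+\xi^1$ with $\xi^\nu$ coming from $K^*(T_j,T_j\setminus Z^\nu)$. The image of each $\xi^\nu$ in $K^*(T_j,T_j')$ vanishes on one of the two ends. Restriction to either end is an isomorphism, so both images are zero. Hence $\bar\xi=0$. This contradiction proves the claim.

Let $C_j\subset Y$ be the image under $y_j$ of such a continuum. Passing to a subsequence, assume that the $C_j$ converge in the Hausdorff metric to a continuum $C\subset Q$. By the choice of the cover of $Y$, the set $C$ contains $b$ and also a point within distance $1/3$ of $0$. Thus $C$ meets $W_1$ but is not contained in it. By Sierpi\'nski's theorem, a continuum cannot be partitioned into countably many closed sets of which at least two are nonempty. Therefore $C\not\subset\bigcup_nW_n$, and $C$ contains a point $y\in Y$.

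Choose $x_j\in Z_j$ with $y_j(x_j)\to y$. The $\widehat E$-components of the points $g_j(x_j)$ approach the compact set $J$, and their $K$-components lie in a compact set. Hence a subsequence of $g_j(x_j)$ converges in $Y\times\widehat E\times K$. Its limit lies in the closed subspace $X\times K$. This contradicts the discreteness of $\{g_j(T_j)\}$.
\end{proof}

\section{Generalized Homology Theories}\label{S:other}

The definition of the discrete carriers property makes sense for the homology theory $R_*$ represented by any spectrum $R$.

\begin{pro}\label{P:ring}
Let $R$ be a ring spectrum such that $R\wedge C$ is contractible for some noncontractible spectrum $C$. Then Theorem \ref{T:main} holds with $R_*$ in place of ordinary homology.
\end{pro}

\begin{proof}
Choose an essential map to $C$ from a sphere spectrum $C_0$ of some dimension. Suppose that a finite spectrum $C_j$ and a map $C_j\to C$ have been chosen. Since $R\wedge C$ is contractible and $C_j$ is finite, this map factors through a finite spectrum $C_{j+1}$ for which $C_j\to R\wedge C_{j+1}$ is null. Using the multiplication of $R$, we see that $R\wedge C_j\to R\wedge C_{j+1}$ is null.

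A sufficiently high suspension of $C_0\to\cdots\to C_i$ is realized by a chain of $i$-connected compact polyhedra. Use these chains in place of \eqref{E:chain}. Then (L1) holds, and (L3) holds for the cohomology theory represented by $C$. That theory replaces $K^*$ in Lemma \ref{L:fiber}(iii) and in Section \ref{S:main}. The inclusion $L_j\to L_{j+1}$ becomes null after smashing with $R$, which gives the vanishing needed in the first paragraph of the proof of Lemma \ref{L:ghost}. The rest of that proof and the proof of Proposition \ref{P:carriers} use only homotopy invariance, exactness, excision and compact supports. Propositions \ref{P:cells} and \ref{P:strong} do not use (L2).
\end{proof}

The hypothesis holds for complex $K$-theory, with $C=H\mathbb Z/p$, and for complex bordism, with $C$ the Brown--Comenetz dual of the sphere \cite{Ra}. It fails for stable homotopy, but the next statement covers that theory as well.

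\begin{thm}\label{T:all}
There exists a Polish absolute retract, not homeomorphic to $\ell_2$, which has the discrete $n$-cells property for each $n$ and the discrete carriers property for every homology theory represented by a spectrum.
\end{thm}

\begin{proof}
In place of \eqref{E:chain} take $A^i_j=S^m\vee S^m$, where $m=3^{i-j}(2i+2)+1$. Map $A^i_{j-1}$ to $A^i_j$ by the Whitehead products $[\beta_1,[\beta_1,\beta_2]]$ and $[\beta_2,[\beta_1,\beta_2]]$, where $\beta_1$, $\beta_2$ are the inclusions of the two spheres. This map is null-homotopic after one suspension.

The algebra $H_*(\Omega A^i_j;\mathbb Q)$ is the tensor algebra on a two-dimensional space $V_j$. Up to sign, our map sends the two generators to the corresponding commutators, which are linearly independent in $V_j^{\otimes3}$. It therefore induces an injection of tensor algebras. So the composition $A^i_0\to A^i_i$ is essential.

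Define $L_j$ and $\Gamma$ from these chains as in Subsection \ref{SS:fiber}. Then $L_j$ is $j$-connected, $SL_j\to SL_{j+1}$ is null-homotopic, and $L_0\to L_j$ is essential. Let
\[
E'=\{(x,v)\in\Gamma\times\ell_2\colon\|v\|\le\|x\|\}.
\]
As in Lemma \ref{L:fiber}, $E'$ is a Polish absolute retract, $E'\setminus\{0\}$ is an $\ell_2$-manifold, and $E'(a,b)\simeq L_{j(a)}$ compatibly with inclusions.

The skeleton argument of Proposition \ref{P:cells}, with a small constant in place of $t$, approximates every $k$-cell by one lying outside a fixed neighborhood of $0$. Lemma \ref{L:sing}(i) then gives the discrete $k$-cells property.

Given a cover, choose $a<1/2$ so that the ball $N=\{e\in E'\colon\|e\|<2a\}$ lies in one of its members. Let $z\in R_q(U,V)$ for an open pair $(U,V)$. Add $N$ to each of the sets $U$, $V$ which meets it. For $c\le a$, the group $R_*(U,V\cup(U\cap E'(c,\infty)))$ is then zero unless $N\subset U$ and $N\cap V=\emptyset$. In that case it is $\widetilde R_*(SL_{j(c)})$, by excision. In both cases, passing from $c=a$ to $c=a/2$ induces zero. Hence the image of $z$ has a carrier in $E'(a/2,\infty)$. Lemma \ref{L:sing}(i) now gives the discrete carriers property.

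Suppose finally that $E'$ is homeomorphic to $\ell_2$. Then $\{0\}$ is a strong $Z$-set. So for some $a<1/2$ there is a map $E'\to E'(a,\infty)$ joined to the identity by a homotopy with tracks of diameter less than $1/2$. On $L_0\times\{0\}$ this homotopy stays in $E'(a,\infty)$. Since $E'$ is contractible, the inclusion $L_0\to L_{j(a)}$ is null-homotopic, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{ACM} R.~D.~Anderson, D.~W.~Curtis, J.~van Mill, \emph{A fake topological Hilbert space}, Trans. Amer. Math. Soc. \textbf{272} (1982), 311--321.

\bibitem{BBMW} M.~Bestvina, P.~Bowers, J.~Mogilski, J.~Walsh, \emph{Characterization of Hilbert space manifolds revisited}, Topology Appl. \textbf{24} (1986), 53--69.

\bibitem{B1} P.~L.~Bowers, \emph{Discrete cells properties in the boundary set setting}, Proc. Amer. Math. Soc. \textbf{93} (1985), 735--740.

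\bibitem{B2} P.~L.~Bowers, \emph{Homological characterization of boundary set complements}, Compositio Math. \textbf{62} (1987), 63--94.

\bibitem{Ch} A.~Chigogidze, \emph{Extension properties of Stone-\v{C}ech coronas and proper absolute extensors}, arXiv preprint, 2012.

\bibitem{DW} R.~J.~Daverman, J.~J.~Walsh, \emph{\v{C}ech homology characterizations of infinite dimensional manifolds}, Amer. J. Math. \textbf{103} (1981), 411--435.

\bibitem{Ka} D.~S.~Kahn, \emph{An example in \v{C}ech cohomology}, Proc. Amer. Math. Soc. \textbf{16} (1965), 584.

\bibitem{KV} A.~Karassev, V.~Valov, \emph{Homological characterizations of $Q$-manifolds and $l_2$-manifolds}, arXiv:2012.00231.

\bibitem{KL} A.~H.~Kruse, P.~W.~Liebnitz, \emph{An application of a family homotopy extension theorem to ANR spaces}, Pacific J. Math. \textbf{16} (1966), 331--336.

\bibitem{Ra} D.~C.~Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

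\bibitem{Sa} K.~Sakai, \emph{Geometric Aspects of General Topology}, Springer, Tokyo, 2013.

\bibitem{Ta} J.~L.~Taylor, \emph{A counterexample in shape theory}, Bull. Amer. Math. Soc. \textbf{81} (1975), 629--632.

\bibitem{T1} H.~Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. \textbf{86} (1974), 53--67.

\bibitem{T2} H.~Toru\'nczyk, \emph{Concerning locally homotopy negligible sets and characterization of $l_2$-manifolds}, Fund. Math. \textbf{101} (1978), 93--110.

\bibitem{T3} H.~Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. \textbf{111} (1981), 247--262; correction, ibid. \textbf{125} (1985), 89--93.

\end{thebibliography}

\end{document}
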